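\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dup}{\mathrm{d}}

\begin{document}

\noindent
{\Large\bf DUALITY RELATIONS IN STOCHASTIC POPULATION\\[3pt]
MODELS WITHOUT MOMENT ESTIMATES}

\bigskip\noindent
AMS Subject classification: 60K35, 60J60, 60J80

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\emph{Abstract}

\smallskip\noindent
We give a short common proof of the two main theorems of Alkemper and
Hutzenthaler~\cite{AH07}: the moment duality between branching-coalescing
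particles and the resampling-selection diffusion, and the Laplace duality
between logistic Feller diffusions. In each case the two generators map the
duality function to the same function. This function is in general unbounded,
but it is bounded from below, and so the duality follows from Tonelli's
theorem. The proof uses no approximation, no moment estimate and no uniqueness
theorem.

\section{Introduction}

Let $H\colon E_1\times E_2\to\R$ be bounded and measurable. A duality with
respect to $H$ between an $E_1$-valued process $(X_t)_{t\geq0}$ and an
$E_2$-valued process $(Y_t)_{t\geq0}$ is the identity
\begin{equation}\label{eq:duality}
  \E^x\bigl[H(X_t,y)\bigr]=\E^y\bigl[H(x,Y_t)\bigr],
  \qquad x\in E_1,\ y\in E_2,\ t\geq0,
\end{equation}
where the superscripts give the starting points. This note concerns two such
identities from population dynamics.

The first is a \emph{moment duality}. Given $b,c,d\geq0$, the
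$(1,b,c,d)$-\emph{braco-process} is the Markov chain on $\N_0$ with jumps
\begin{equation}\label{eq:braco}
  n\to n+1\ \text{ at rate }bn,\qquad
  n\to n-1\ \text{ at rate }dn+cn(n-1).
\end{equation}
It is dominated by a Yule process and hence does not explode. The
$(1,b,c,d)$-\emph{resem-process} is the $[0,1]$-valued solution of
\begin{equation}\label{eq:resem}
  \dup Y_t=\bigl(bY_t(1-Y_t)-dY_t\bigr)\,\dup t+\sqrt{2cY_t(1-Y_t)}\,\dup B_t,
\end{equation}
with $B$ a standard Brownian motion. These two processes are dual with respect
to $H(n,y)=(1-y)^n$, where $0^0=1$ (Theorem~\ref{thm:moment}).

The second is a \emph{Laplace duality}. Given $\alpha,\gamma,\beta\geq0$, the
\emph{logistic Feller diffusion} with parameters $(\alpha,\gamma,\beta)$ is the
$[0,\infty)$-valued solution of
\begin{equation}\label{eq:feller}
  \dup X_t=\bigl(\alpha X_t-\gamma X_t^2\bigr)\,\dup t+\sqrt{2\beta X_t}\,\dup B_t.
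\end{equation}
For every $r>0$ it is dual, with respect to $H(x,y)=e^{-rxy}$, to the logistic
Feller diffusion with parameters $(\alpha,r\beta,\gamma/r)$
(Theorem~\ref{thm:laplace}).

These statements are Theorems~4.1 and~4.3 of Alkemper and
Hutzenthaler~\cite{AH07}. Their proof constructs dual particle systems on
$\{0,1\}^N$, compares hypergeometric with binomial sampling, and passes to
scaling limits by means of compact containment and uniqueness for martingale
problems. Related particle approximations appear in \cite{Swa06,JK13}.

The shortest proofs known to us are the earlier ones by generator calculation,
due to Athreya and Swart~\cite{AS05} for the moment duality (see also
\cite{SU86}) and to Hutzenthaler and Wakolbinger~\cite{HW07} for the Laplace
duality. Both papers treat spatial models. On a single site the method has
three steps.
\begin{enumerate}
\item[(i)] Check that the two generators map $H$ to the same function $g$.
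\item[(ii)] Since $g$ is unbounded, prove moment bounds for the processes,
  typically by stopping and Gronwall's inequality, and deduce that
  $g(X_s,Y_t)$ is suitably integrable for independent $X$ and $Y$.
\item[(iii)] Apply the duality theorem of Ethier and Kurtz
  \cite[Lemma~4.4.10 and Theorem~4.4.11]{EK86}, or a variant of it.
\end{enumerate}
Another standard route goes through uniqueness for the backward equation
\cite[Proposition~1.2]{JK14}. There one has to verify that the function
$\E^y[H(\cdot,Y_t)]$ lies in the domain of the generator of~$X$.

We show that step (ii) can be dropped, and that step (iii) is then short enough
to be written out in full. The reason is a sign. In both dualities, $H$ is the
probability that a certain random count, binomial or Poisson, equals zero. If
$p$ is the probability that this count equals one, then
\begin{equation}\label{eq:sign}
  g=(\text{a nonnegative function})-(\text{growth rate})\cdot p .
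\end{equation}
The terms which make $g$ unbounded all belong to the nonnegative part. Thus $g$
is bounded from below simply because $p\leq1$, and every interchange of limits
and integrals is justified by monotone convergence or by Tonelli's theorem.

Feller's branching diffusion, with parameters $(0,0,1)$ and $r=1$, already shows
the effect. Here $g(x,y)=xy^2e^{-xy}$. This function is unbounded along the
hyperbola $xy=1$, but it is nonnegative, which is all that we shall need.

The generator identities in Section~\ref{sec:mechanisms} are those of
\cite{AS05,HW07}, arranged by mechanism in the spirit of \cite{AH07}. The
integration over a triangle in Section~\ref{sec:prototype} is the device of
\cite[Lemma~4.4.10]{EK86}; see also \cite{DK82}. Foucart and
Vidmar~\cite{FV25} refine the Ethier--Kurtz theorem and develop a general theory
of Laplace duality. Our contribution is the use of \eqref{eq:sign} in place of
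the integrability estimates. The only facts about the processes that we take
from the literature are It\^o's formula and Dynkin's formula. The scaling limits
which \cite{AH07} obtains along the way are not part of the two theorems, and we
do not reprove them.

\section{Dual mechanisms}\label{sec:mechanisms}

Let $E_1,E_2\subset[0,\infty)$ be closed. Let $X$ and $Y$ be processes with
c\`adl\`ag paths in $E_1$ and $E_2$ and with deterministic starting points.

\begin{definition}\label{def:local}
Let $H,g\colon E_1\times E_2\to\R$ be continuous. We call $X$ and $Y$
\textbf{locally dual} with respect to $H$, with \textbf{drift} $g$, if
\[
  H(X_t,w)-\int_0^t g(X_u,w)\,\dup u
  \qquad\text{and}\qquad
  H(z,Y_t)-\int_0^t g(z,Y_u)\,\dup u
\]
are local martingales for all $w\in E_2$ and $z\in E_1$.
\end{definition}

If $X$ is one of the processes \eqref{eq:braco}--\eqref{eq:feller} and $G$ is
its formal generator, then $f(X_t)-\int_0^tGf(X_u)\,\dup u$ is a local
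martingale. For the diffusions and $f\in C^2(\R)$ this is It\^o's formula. For
the chain and any $f\colon\N_0\to\R$ it is Dynkin's formula for the finite chain
obtained by stopping at a high level. Local duality therefore holds as soon as
both generators map $H$ to $g$. We check this one mechanism at a time.

For the moment duality, write $\nabla^\pm f(n):=f(n\pm1)-f(n)$ and let
\[
  H(n,y):=(1-y)^n,\qquad p(n,y):=ny(1-y)^{n-1},\qquad p(0,y):=0 .
\]
In each row of the following table, both operators map $H$ to the function in
the last column.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||ll|ll||c}
rate & \multicolumn{2}{c|}{acting on $n$} & \multicolumn{2}{c||}{acting on $y$}
  & result\\ \hline\hline
$b$ & splitting & $n\nabla^+$ & selection & $y(1-y)\partial_y$ & $-(1-y)p$\\ \hline
$d$ & death & $n\nabla^-$ & mutation & $-y\partial_y$ & $p$\\ \hline
$c$ & coalescence & $n(n-1)\nabla^-$ & resampling & $y(1-y)\partial_y^2$
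  & $(n-1)p$\\ \hline
\end{tabular}
\end{center}
Indeed, all entries vanish for $n=0$, and for $n\geq1$ we have
$\nabla^+H=-y(1-y)^n$ and $\nabla^-H=y(1-y)^{n-1}$.

For the Laplace duality, let
\[
  H(x,y):=e^{-rxy},\qquad p(x,y):=rxy\,e^{-rxy}.
\]
From $\partial_xH=-ryH$ and $\partial_yH=-rxH$ we get the second table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||ll|ll||c}
rate & \multicolumn{2}{c|}{acting on $x$} & \multicolumn{2}{c||}{acting on $y$}
  & result\\ \hline\hline
$\alpha$ & growth & $x\partial_x$ & growth & $y\partial_y$ & $-p$\\ \hline
$\gamma$ & competition & $-x^2\partial_x$ & branching & $r^{-1}y\partial_y^2$
  & $xp$\\ \hline
$\beta$ & branching & $x\partial_x^2$ & competition & $-ry^2\partial_y$
  & $ryp$\\ \hline
\end{tabular}
\end{center}
In each table, the sums of the two operator columns, weighted by the rates, are
the generators of the two processes. This gives the following corollary.

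\begin{corollary}\label{cor:drifts}
\textup{(a)} The $(1,b,c,d)$-braco-process and the $(1,b,c,d)$-resem-process
are locally dual with respect to $(1-y)^n$, with drift
\begin{equation}\label{eq:g1}
  g(n,y)=\bigl(by+d+c(n-1)\bigr)\,p(n,y)-b\,p(n,y).
\end{equation}
\textup{(b)} The logistic Feller diffusions with parameters
$(\alpha,\gamma,\beta)$ and $(\alpha,r\beta,\gamma/r)$ are locally dual with
respect to $e^{-rxy}$, with drift
\begin{equation}\label{eq:g2}
  g(x,y)=(\gamma x+r\beta y)\,p(x,y)-\alpha\,p(x,y).
\end{equation}
\end{corollary}

\section{Duality from a lower bound}\label{sec:prototype}

We now pass from local duality to duality. The idea is to integrate
$\E[g(X_s,Y_t)]$ over the triangle $s+t\leq T$ in both possible orders.

\begin{proposition}\label{prop:main}
Let $X$ and $Y$, started at $x$ and $y$, be locally dual with respect to $H$
with drift $g$. If $H$ is bounded and $g$ is bounded from below, then
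$\E[H(X_t,y)]=\E[H(x,Y_t)]$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Choose $C\geq0$ with $g+C\geq0$. Fix $w\in E_2$ and let $\tau_k\uparrow\infty$
localise the first local martingale in Definition~\ref{def:local}. Then
\[
  \E\bigl[H(X_{s\wedge\tau_k},w)\bigr]-H(x,w)
  =\E\int_0^{s\wedge\tau_k}g(X_u,w)\,\dup u .
\]
Letting $k\to\infty$ removes the stopping time. On the left this is bounded
convergence, and on the right it is monotone convergence, applied to $g+C$ and
to $C$.

Take $X$ and $Y$ independent and integrate over $w$ with respect to the law of
$Y_t$. Doing the same with the roles of the processes exchanged, we obtain
\begin{align}
  \E\bigl[H(X_s,Y_t)-H(x,Y_t)\bigr]&=\int_0^s\E\bigl[g(X_u,Y_t)\bigr]\,\dup u,
  \label{eq:horizontal}\\
  \E\bigl[H(X_s,Y_t)-H(X_s,y)\bigr]&=\int_0^t\E\bigl[g(X_s,Y_u)\bigr]\,\dup u .
  \label{eq:vertical}
\end{align}
Here and in the next display, the order of integration is irrelevant by
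Tonelli's theorem for $g+C$, all measures being finite. For $T>0$, equations
\eqref{eq:horizontal} and \eqref{eq:vertical} yield
\begin{equation}\label{eq:triangle}
\begin{split}
  \int_0^T\E\bigl[H(X_{T-t},Y_t)-H(x,Y_t)\bigr]\,\dup t
  &=\iint\limits_{s,t\geq0,\ s+t\leq T}\E\bigl[g(X_s,Y_t)\bigr]\,\dup s\,\dup t\\
  &=\int_0^T\E\bigl[H(X_s,Y_{T-s})-H(X_s,y)\bigr]\,\dup s .
\end{split}
\end{equation}
The integrals of $\E[H(X_{T-t},Y_t)]$ and of $\E[H(X_s,Y_{T-s})]$ are finite and
equal, so they cancel. What remains is
\[
  \int_0^T\E\bigl[H(x,Y_t)\bigr]\,\dup t=\int_0^T\E\bigl[H(X_t,y)\bigr]\,\dup t,
  \qquad T>0 .
\]
Both integrands are right-continuous by bounded convergence, hence they coincide.
\end{proof}

\begin{remark}
The integrability which step (ii) of the Introduction is meant to supply is here
a consequence of the proof. By \eqref{eq:triangle} and $|g|\leq g+2C$, the
integral of $\E|g(X_s,Y_t)|$ over the triangle is at most
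$2T\sup|H|+CT^2$.
\end{remark}

\section{The two dualities}\label{sec:dualities}

It only remains to read off the lower bounds from Corollary~\ref{cor:drifts}.

\begin{theorem}\label{thm:moment}
Let $b,c,d\geq0$, let $X$ be the $(1,b,c,d)$-braco-process and let $Y$ be the
$(1,b,c,d)$-resem-process. For all $n\in\N_0$, $y\in[0,1]$ and $t\geq0$,
\[
  \E^n\bigl[(1-y)^{X_t}\bigr]=\E^y\bigl[(1-Y_t)^n\bigr].
\]
\end{theorem}

\begin{proof}
The number $p(n,y)$ is the probability of exactly one success in $n$ independent
trials with success probability $y$, so $0\leq p\leq1$. The first term in
\eqref{eq:g1} is nonnegative, since it vanishes for $n=0$. Hence $g\geq-b$, and
Proposition~\ref{prop:main} applies.
\end{proof}

\begin{theorem}\label{thm:laplace}
Let $\alpha,\gamma,\beta\geq0$ and $r>0$. Let $X$ and $Y$ be the logistic Feller
diffusions with parameters $(\alpha,\gamma,\beta)$ and
$(\alpha,r\beta,\gamma/r)$. For all $x,y,t\geq0$,
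\[
  \E^x\bigl[e^{-rX_ty}\bigr]=\E^y\bigl[e^{-rxY_t}\bigr].
\]
\end{theorem}

\begin{proof}
The number $p(x,y)$ is the probability that a Poisson variable with mean $rxy$
equals one, so $0\leq p\leq1$. By \eqref{eq:g2} we have $g\geq-\alpha$, and
Proposition~\ref{prop:main} applies.
\end{proof}

\begin{remark}
(a) The proofs cover all cases in which some of the parameters vanish. If
$\beta,\gamma>0$, then the choice $r=\gamma/\beta$ gives $X$ and $Y$ the same
parameters, which is the self-duality.

(b) Nothing was used about the diffusions except that they solve
\eqref{eq:resem} or \eqref{eq:feller} on their state spaces. Both theorems thus
hold for arbitrary weak solutions, without prior knowledge of uniqueness.
\end{remark}

\medskip\noindent
\textbf{\large Open Question:} In the spatial models of \cite{AS05,HW07},
migration destroys the lower bound. For example, take logistic Feller diffusions
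on two sites with $H(x,y)=e^{-r\langle x,y\rangle}$. At $x=(K,0)$ and $y=(0,K)$
the drift is a negative multiple of $K^2$. Is there a variant of
Proposition~\ref{prop:main} which avoids moment estimates for these models too?

\end{document}
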